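\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathcal{C}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\leb}{\operatorname{Leb}}

\begin{document}

\title[Attractors of contracting Lorenz maps and flows]
{On the Finiteness of Attractors for Contracting Lorenz Maps and Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every periodic orbit of large period of a $C^2$ non-flat contracting Lorenz map is repelling, with multiplier bounded away from one. No condition is imposed on the Schwarzian derivative. The result holds for any number of discontinuities, any orientation of the branches and any one-sided critical orders larger than one. It extends a theorem of Martens, de Melo and van Strien to a class of maps in which wandering intervals occur and a priori bounds fail. It follows that such a map has finitely many attractors whenever it is analytic or its periodic orbits are hyperbolic. We also prove finiteness of attractors for dissipative geometric contracting Lorenz flows with hyperbolic periodic orbits, without assuming that the stable foliation is smooth.
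\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The numerical experiments of Lorenz \cite{Lo} led Afraimovich, Bykov and Shil'nikov \cite{ABS} and Guckenheimer and Williams \cite{GW} to a geometric model. In it, the separatrices of a singularity with eigenvalues $\lambda_2<\lambda_3<0<\lambda_1$ come back to a cross-section of its stable manifold. When $\lambda_1+\lambda_3>0$ the model has a single, robust attractor.

Arneodo, Coullet and Tresser \cite{ACT} considered the contracting case $\lambda_1+\lambda_3<0$. Here the dynamics is far from robust. Rovella \cite{Ro} showed that chaotic attractors and periodic sinks are intermingled in parameter space. He assumed $-\lambda_2>-\lambda_3+3\lambda_1$, which gives a $C^3$ stable foliation, and he required the interval map obtained by collapsing the leaves to have negative Schwarzian derivative.

The basic global question about these flows is whether they have finitely many attractors, in the spirit of the program of Palis \cite{Pa}. Since sinks of arbitrarily large period do appear, one has to decide in particular whether infinitely many of them can coexist, as they do near homoclinic tangencies \cite{Ne}.

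\subsection{One dimensional maps with discontinuities}

Collapsing the stable leaves produces a contracting Lorenz map: an interval map with two increasing branches, whose derivative tends to zero at the discontinuity. With negative Schwarzian derivative its attractors are well understood. St.~Pierre \cite{SP} treated the metric attractors. Brand\~ao \cite{Br1,Br2} treated the topological ones and gave a spectral decomposition. Brand\~ao, Palis and Pinheiro \cite{BPP1} proved finiteness of attractors for any number of discontinuities.

The Schwarzian condition is not invariant under changes of coordinates, and a flow has no reason to satisfy it. Without it, the \emph{non-periodic} attractors of a piecewise $C^2$ non-flat map are still finite in number \cite{BPP2}. The periodic attractors were left uncontrolled, because the bound on their number came from Singer's theorem \cite{Si}.

For smooth interval maps, this gap is filled by the work of Martens, de Melo and van Strien \cite{MMS}. They proved that there are no wandering intervals and that all periodic orbits of large period are repelling. The first statement is false for contracting Lorenz maps, as Cherry maps show. The a priori bounds behind later approaches \cite{Ko,SV} fail as well \cite{MW}. We prove that the second statement survives.

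The argument runs as follows. Take a long periodic orbit whose multiplier is at most $1+o(1)$, and follow the intervals of monotonicity around its points. Critical points expand cross-ratios, so the map must be almost M\"obius along the whole cycle. Hence, whenever one of these intervals reaches a critical point, the orbit lies very close to the opposite endpoint. Both endpoints reach the critical set at some time. The orbit must therefore be carried from one endpoint to the other, by a large distortion made up of many tiny contributions.

These contributions cannot all come from passages at nearly the same distance from the critical set. This produces a monotone branch which takes a one-sided neighborhood of a critical point, definitely larger than the closest approach of the orbit, into a tiny neighborhood of any prescribed closest approach. There are finitely many critical points, so these branches contain a cycle, and the cycle traps the orbit.

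The proof only needs the nonlinearity to lie in $L^p$, apart from its poles. We show that the quotient map of a dissipative flow has this regularity for all eigenvalues $\lambda_2<\lambda_3<-\lambda_1$.

\section{Main Results}

\begin{Definition}[Maps of contracting type]\label{defmap}
Let $\cc\subset(0,1)$ be finite and non-empty. Let $f:[0,1]\setminus\cc\to[0,1]$ be a $C^1$ map with $Df\ne0$ and $Df$ locally absolutely continuous. We say that $f$ is \emph{of contracting type} if, for some $p>1$, the function $D^2f/Df$ is in $L^p$ away from $\cc$, and each side $c_\pm$ of each $c\in\cc$ has an \emph{order} $\alpha(c_\pm)>1$ such that
$$\frac{D^2f(x)}{Df(x)}-\frac{\alpha(c_\pm)-1}{x-c}$$
is in $L^p$ on that side of $c$.
\end{Definition}

This holds if $f$ is $C^2$ and non-flat, that is, $f(x)=f(c_\pm)\pm\phi(|x-c|)^{\alpha(c_\pm)}$ on each side of $c$, where $\phi$ is a $C^2$ diffeomorphism fixing $0$, either sign is allowed in front of $\phi$, and $\alpha(c_\pm)>1$. So the class contains all $C^2$ non-flat contracting Lorenz maps. It also contains multimodal maps whose critical points have different orders on their two sides.

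\begin{maintheorem}\label{thA}
Let $f$ be of contracting type. There are $\rho>0$ and $n_0\ge1$ such that $|Df^n(q)|\ge1+\rho$ for every periodic point $q$ of minimal period $n\ge n_0$.
\end{maintheorem}

The condition on the orders cannot be weakened to $\alpha\ge1$. In the Appendix we construct a $C^\infty$ Lorenz map with non-vanishing derivative and with sinks of unbounded periods.

\begin{maintheorem}\label{thB}
Let $f$ be of contracting type. There are finitely many compact sets $\Lambda_1,\dots,\Lambda_s$ such that, for Lebesgue almost every $x$, the limit set $\omega_f(x)$ is either one of the $\Lambda_i$ or a periodic orbit of period less than $n_0$.

Suppose moreover that all periodic orbits are hyperbolic, or that $f$ is real analytic on $[0,1]\setminus\cc$. Then $f$ has only finitely many orbits of period less than $n_0$. Thus $f$ has finitely many attractors, and their basins cover almost every point.
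\end{maintheorem}

We now describe the flows. Let $X$ be a $C^3$ vector field on a $3$-manifold, with a cross-section $\Sigma=[-\ell-3,\ell+3]\times[-1,1]$. Let $\Gamma=\cc\times[-1,1]$, with $\cc$ finite and non-empty. Suppose that the points of $\Gamma$ converge to singularities and that all other points of $\Sigma$ return, with a $C^3$ first return map $F:\Sigma\setminus\Gamma\to\Sigma$.

\begin{Definition}[Contracting Lorenz flows]\label{defflow}
We call $X$ a \emph{dissipative geometric contracting Lorenz flow} if the following holds for some $0<\theta<1$.
\begin{enumerate}
\item[(L1)] $\Gamma$ and the image of $F$ lie in $\{|x|\le\ell\}$, and $|\det DF|\le\theta$.
\item[(L2)] $DF^{-1}$ maps the cone $\{|v_1|\le|v_2|\}$ into $\{|v_1|\le\theta|v_2|\}$.
\item[(L3)] Near each side of each segment $\{c\}\times[-1,1]$ of $\Gamma$,
$$F(x,y)=\Phi\big(|x-c|^\alpha,\;y\,|x-c|^\beta\big),\qquad 1<\alpha<\beta,$$
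where $\Phi$ is a $C^3$ local diffeomorphism at $0$ and $D\Phi(0)(1,0)\notin\{|v_1|\le|v_2|\}$.
\end{enumerate}
\end{Definition}

Condition (L3) is the usual form of the passage near a linearizable singularity. There $\alpha=-\lambda_3/\lambda_1$, $\beta=-\lambda_2/\lambda_1$, and $\Phi(0)$ is the point where the separatrix meets $\Sigma$. Any number of singularities is allowed, and $\beta-\alpha$ may be arbitrarily small.

\begin{maintheorem}\label{thC}
Let $X$ be a dissipative geometric contracting Lorenz flow.
\begin{enumerate}
\item There are $\rho>0$ and $n_0$ such that every periodic orbit meeting $\Sigma$ in at least $n_0$ points is a hyperbolic saddle, with unstable multiplier of modulus at least $1+\rho$.
\item Suppose that all periodic orbits meeting $\Sigma$ are hyperbolic. Then only finitely many of them are sinks. Moreover, there are finitely many compact sets such that, for Lebesgue almost every $z$ whose forward orbit meets $\Sigma$, the limit set $\omega_X(z)$ is one of them.
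\end{enumerate}
\end{maintheorem}

The hypothesis of (2) holds for every Kupka--Smale vector field. Thus the finiteness part of Palis' conjecture holds for these flows. We do not address the parts concerning physical measures and stochastic stability.

\subsubsection*{Related works}
For smooth non-flat interval maps, Theorem~\ref{thA} is Theorem~B of \cite{MMS}. The idea of playing the cross-ratio expansion at critical points against the distortion along a disjoint orbit comes from that paper. For asymmetric unimodal maps, the absence of wandering intervals was recently proved by Olivares-Vinales and Shen \cite{OS}. For surface diffeomorphisms with a dominated splitting, where there are no singularities, the counterpart of Theorem~\ref{thC}(1) is due to Pujals and Sambarino \cite{PS}.

For $C^2$ maps, Theorem~\ref{thB} follows from Theorem~\ref{thA} and \cite{BPP2}. The quotient of a flow need not be $C^2$, so we give a proof in our class. We borrow from \cite{BPP1,BPP2} the list of possible limit sets and the device of modifying the map near unvisited critical points. Lemma~\ref{koebe} is a variant of the Koebe principle of van Strien and Vargas \cite{SV}. The $L^p$ condition on the nonlinearity is the one used by Katznelson and Ornstein \cite{KO} for circle diffeomorphisms. The stable foliation is constructed by the graph transform of \cite{HPS}.

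\section{Some Useful Results on Distortion}\label{secdist}

\subsection{Branches and homtervals}

We prolong the two outer branches of $f$ over a larger interval, so that they end with order $2$, and we rescale. The original map becomes the restriction to an invariant interval contained in $(0,1)$. In Sections~\ref{secdist}--\ref{secmetric} we therefore work with maps for which $0,1\in\cc$ and all orders are larger than one.

A \emph{branch} is a component of $[0,1]\setminus\cc$, and $m$ denotes the number of branches. Each branch has two \emph{ends} $\sigma=c_\pm$, whose iterates $f^k(\sigma)$ are defined as one-sided limits. Write $d(x)$ for the distance from $x$ to $\cc$. A point is \emph{precritical} if its orbit meets $\cc$.

We say that $f^k$ is \emph{defined} on an interval $J$ if $f^i(J)\cap\cc=\emptyset$ for $0\le i<k$. In that case $f^k|_J$ is a diffeomorphism. A \emph{homterval} is an open interval on which all iterates are defined. The \emph{itinerary} of a point that is not precritical is the sequence of branches it visits. The point is \emph{aperiodic} if its itinerary is not eventually periodic.

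\begin{Lemma}\label{homt}
\leavevmode
\begin{enumerate}
\item At most two points of a periodic orbit share an itinerary. The periodic points in the closure of a given homterval have bounded periods.
\item If $x$ has an eventually periodic itinerary, then $\omega_f(x)$ is a periodic orbit or the orbit of an end.
\item The orbit of an aperiodic point visits each homterval at most once.
\end{enumerate}
\end{Lemma}

\begin{proof}
The points with a given itinerary of minimal period $k$ form a possibly degenerate interval $W$, and $f^{2k}:W\to W$ is increasing. Hence periodic points in $W$ have period $k$ or $2k$, and every $f^{2k}$-orbit in $W$ converges monotonically. This gives (1) and (2). Item (3) holds because all points of a homterval have the same itinerary.
\end{proof}

\subsection{The basic inequality}

On a branch $Z=(a,b)$ write $|Df|=e^{G}Df_0$, where
$$Df_0(x)=(x-a)^{\alpha(a_+)-1}(b-x)^{\alpha(b_-)-1}.$$
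By hypothesis $g=DG\in L^p$. For $x\in Z$ and $y\in\overline Z\setminus\{x\}$ put
$$\Delta(x,y)=\frac{Df(x)}{f(y)-f(x)}-\frac1{y-x},\qquad
\Delta(x,x)=-\frac{D^2f(x)}{2Df(x)}.$$
The diagonal value is defined for almost every $x$. Define $\Delta_0$ in the same way from $f_0$.

We write $\langle\varphi\rangle_J$ for the average of $\varphi$ over $J$, and $M\varphi$ for the uncentered Hardy--Littlewood maximal function on $[0,1]$. Recall that $\|M\varphi\|_p\le C_p\|\varphi\|_p$.

\begin{Lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item There is $C_0\ge1$ such that $|Df(x)|\,|y-x|\le C_0|f(y)-f(x)|$.
\item The function $y\mapsto\Delta_0(x,y)$ is increasing.
\item For every $\varepsilon>0$ there are $\delta,A>0$, a function $\tilde g$, and a function $\varphi\ge0$ with $\|\varphi\|_p\le\varepsilon$, such that
$$\Big|\Delta(x,y)-\Delta_0(x,y)+\tfrac12\tilde g(x)\Big|\le
e(x,y):=\langle\varphi\rangle_{[x,y]}+A\,\one_{|y-x|\ge\delta}.$$
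For almost every $x$ this also holds at $y=x$, with $e(x,x)=\varphi(x)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) On the half of $[x,y]$ adjacent to $x$, the distances to $a$ and to $b$ are at least half of their values at $x$. As $G$ is bounded, $|Df|$ is there at least a fixed multiple of $|Df(x)|$.

(2) The function $D^2f_0/Df_0$ has negative derivative, so $f_0$ has negative Schwarzian derivative. Such a map expands cross-ratios \cite[Ch.~IV.1]{MS}, and in particular
$$Df_0(x)Df_0(y)<\Big(\frac{f_0(y)-f_0(x)}{y-x}\Big)^2 .$$
This says that $\partial_y\Delta_0>0$.

(3) We may assume $\varepsilon\le1$. Choose $\tilde g$ continuous, with compact support disjoint from $\cc$, such that $\|g-\tilde g\|_p\le\varepsilon/(4C_0)$. Define $\tilde f$ and $\tilde\Delta$ by using $\tilde g$ in place of $g$. The quotients $Df(x)/(f(y)-f(x))$ for $f$ and for $\tilde f$ differ by a factor $e^\tau$, with $|\tau|\le\int_{[x,y]}|g-\tilde g|\le1$. By (1),
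$$|\Delta(x,y)-\tilde\Delta(x,y)|\le2C_0\langle|g-\tilde g|\rangle_{[x,y]}.$$
The same comparison shows that $\tilde\Delta-\Delta_0+\frac12\tilde g(x)$ is bounded, say by $A$. This function vanishes when $[x,y]$ misses the support of $\tilde g$. It also tends to $0$ as $y\to x$, uniformly on compact subsets of the branches, because $\tilde f$ and $f_0$ are $C^2$. So its modulus is at most $\varepsilon/2$ when $|y-x|$ is less than some $\delta$. Take $\varphi=2C_0|g-\tilde g|+\varepsilon/2$. On the diagonal, the left side of the inequality equals $\frac12|g-\tilde g|$.
\end{proof}

For $x\in T=(y,y')$ let
$$H(x,T)=\frac1{x-y}+\frac1{y'-x}$$
be the density of the Poincar\'e metric of $T$. If $T$ lies in a branch, then
$$|Df(x)|\,H(f(x),f(T))=H(x,T)+\Delta(x,y')-\Delta(x,y).$$
Put $\gamma(x,T)=\Delta_0(x,y')-\Delta_0(x,y)\ge0$. By Lemma~\ref{basic},
\begin{equation}\label{main}
|Df(x)|\,H(f(x),f(T))\ \ge\ H(x,T)+\gamma(x,T)-e(x,y)-e(x,y').
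\end{equation}

\begin{Lemma}\label{gain}
Let $T_k$ be intervals, each contained in a branch, with $(x_k-t_k,x_k+t_k)\subset T_k$. If $t_k\to0$ and $t_k\gamma(x_k,T_k)\to0$, then $t_k/d(x_k)\to0$.
\end{Lemma}

\begin{proof}
Otherwise, along a subsequence, $t_k\ge s\,d(x_k)$ for some $s\in(0,1)$, and $x_k$ tends to an end of order $\alpha>1$. Rescale so that this end is $0$ and $x_k$ is $1$. Up to affine changes of the target, $f_0$ converges in $C^1$ on $[1-s,1+s]$ to $P(t)=t^\alpha$. Hence
$$\liminf t_k\gamma(x_k,T_k)\ge s\big(\Delta_P(1,1+s)-\Delta_P(1,1-s)\big).$$
The right side is positive, because $P$ has negative Schwarzian derivative.
\end{proof}

The next lemma is used only in Section~\ref{secmetric}.

\begin{Lemma}[Koebe principle]\label{koebe}
Let $f^n$ be defined on an open interval $T$, and let $I\subset T$ be an interval. Write $T_j=f^j(T)$ and $I_j=f^j(I)$. With $\delta,A,\varphi$ as in Lemma~\ref{basic}, put
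$$E=\int_{I_n}H(z,T_n)\,dz+2\sum_{j<n}\int_{I_j}\big(M\varphi+A\,\one_{|T_j|\ge\delta}\big).$$
Then $\int_IH(z,T)\,dz\le E$, and the oscillation of $\log|Df^n|$ on $I$ is at most $2E$.
\end{Lemma}

\begin{proof}
Let $T=(y,y')$, and define $\Delta_n$ from $f^n$ as $\Delta$ was defined from $f$. Then
$$\Delta_n(z,\zeta)=\sum_{j<n}Df^j(z)\,\Delta(f^j(z),f^j(\zeta)),$$
also on the diagonal. Put $S(z)=2\sum_{j<n}|Df^j(z)|\big(M\varphi(f^j(z))+A\one_{|T_j|\ge\delta}\big)$. By Lemma~\ref{basic}, for almost every $z$,
$$\Delta_n(z,y)-S(z)\le\Delta_n(z,z)\le\Delta_n(z,y')+S(z),\qquad
\Delta_n(z,y)\le\Delta_n(z,y')+S(z).$$
By the definition of $\Delta_n$, these inequalities show that both $|\Delta_n(z,z)|$ and $H(z,T)$ are at most $|Df^n(z)|H(f^n(z),T_n)+S(z)$. Now integrate over $I$.
\end{proof}

\section{The Structure of Almost Neutral Periodic Orbits}\label{secper}

Throughout this section we suppose that Theorem~\ref{thA} fails. So there is a sequence of periodic orbits $\co$, of periods $n\to\infty$, whose multipliers have modulus at most $1+o(1)$. We omit the index of the sequence, and $o(1)$ always refers to $n\to\infty$.

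There are at most $2m$ maximal homtervals with an endpoint in $\cc$. By Lemma~\ref{homt} we may assume that
\begin{equation}\label{avoid}
\text{$\co$ misses the closure of every homterval with an endpoint in $\cc$.}
\end{equation}
By the same lemma,
\begin{equation}\label{limit}
\text{no limit of points of the orbits $\co$ lies in a homterval.}
\end{equation}

In Lemma~\ref{basic}(3) we may let $\varepsilon$ tend to zero as slowly as we please. To show that an error term is $o(1)$, it is therefore enough to bound it by $C\varepsilon+o(1)$ for each fixed $\varepsilon$.

\subsection{The intervals of monotonicity}

Let $N=2n$ and write $\co=\{x_j\}_{j\in\ZZ}$, with $f(x_j)=x_{j+1}$. Let $T_j$ be the largest open interval containing $x_j$ on which $f^N$ is defined. Note that $f^N|_{T_j}$ is increasing. Put
$$t_j=1/H(x_j,T_j),\qquad B_j=(x_j-t_j,x_j+t_j)\subset T_j.$$

\begin{Lemma}\label{cover}
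We have $f(T_j)\supset T_{j+1}$ and $\max_jt_j\to0$. No point belongs to more than $8$ of any $N$ consecutive intervals $T_j$.
\end{Lemma}

\begin{proof}
Let $S$ be a component of $T_{j+1}\setminus\{x_{j+1}\}$. Let $S'$ be the part of the branch of $x_j$ that $f$ sends to the same side of $x_{j+1}$ as $S$. If $S\subset f(S')$, then $f^{N+1}$ is defined on the preimage of $S$ in $S'$, so this preimage lies in $T_j$.

Otherwise $f(S')\subset S$, and $f^{N+1}$ is defined on $S'$. Then $f^N(S')$ is an interval free of points of $\cc$, with endpoint $x_j$, on the same side as $S'$. So $f^N(S')\subset S'$ and $S'$ is a homterval. This contradicts \eqref{avoid}.

If $\max t_j\not\to0$, some of the intervals $B_j$ converge to a homterval, against \eqref{limit}.

Finally, points of $\co\cap T_j$ have the same itinerary, so there are at most two of them. If $z\in T_j$, then $x_j$ is therefore one of the two points of $\co$ nearest to $z$ on its left or on its right. This leaves at most four values of $j$ modulo $n$.
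\end{proof}

Define weights $w_j>0$ by $w_0=t_0$ and $w_{j+1}=|Df(x_j)|\,w_j$.

\begin{Lemma}\label{neutral}
Uniformly for $-N\le j\le0$, we have $w_j=(1+o(1))\,t_j$ and $t_j=o(d(x_j))$.
\end{Lemma}

\begin{proof}
Let $h_j=w_j/t_j$ and $\gamma_j=t_j\gamma(x_j,T_j)$. By \eqref{main} and $f(T_j)\supset T_{j+1}$,
$$h_{j+1}\ge h_j(1+\gamma_j-e_j),\qquad
e_j=\int_{T_j}\varphi+2A\,t_j\one_{|T_j|\ge\delta}.$$
By Lemma~\ref{cover}, the sum of $N$ consecutive $e_j$ is at most $8\varepsilon+16A\delta^{-1}\max t_j$. So we may take it to be $o(1)$.

On the other hand, $h_0/h_{-N}=Df^N(x_0)\le1+o(1)$. It follows that $h_j/h_0\to1$ and $\gamma_j\to0$, uniformly for $-N\le j\le0$. As $h_0=1$, this gives the first assertion. The second follows from Lemma~\ref{gain}.
\end{proof}

\subsection{Moving from one endpoint to the other}

Call the components of $T_j\setminus\{x_j\}$ $L_j$ and $R_j$, in such a way that
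$$|L_0|\ge|R_0|,\qquad f(L_j)\supset L_{j+1},\qquad f(R_j)\supset R_{j+1}.$$
These letters need not mean left and right. Put $l_j=w_j/|L_j|$. Then
\begin{equation}\label{half}
l_0\le1/2.
\end{equation}

The intervals $K_j$ in the next lemma may overlap with high multiplicity.

\begin{Lemma}\label{chain}
Let $-N\le j_1\le j_2\le0$. For $j_1\le j<j_2$, let $K_j$ be an open interval with endpoint $x_j$, on the side of $R_j$, such that $|K_j|\ge t_j/2$ and $f^{j_2-j}$ is defined on $K_j$. Then
$$\frac{w_{j+1}}{|f(K_j)|}+l_{j+1}\ \ge\ \frac{w_j}{|K_j|}+l_j-\eta_j,
\qquad\text{where }\sum_{j_1\le j<j_2}\eta_j=o(1).$$
\end{Lemma}

\begin{proof}
Apply \eqref{main} to $L_j\cup\{x_j\}\cup K_j$, multiply by $w_j$, and use $|L_{j+1}|\le|f(L_j)|$. This gives the inequality with
$$\eta_j=w_j\big(\langle\varphi\rangle_{K_j}+\langle\varphi\rangle_{L_j}\big)
+A\,w_j\big(\one_{|K_j|\ge\delta}+\one_{|L_j|\ge\delta}\big).$$
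By Lemma~\ref{neutral} we may replace $w_j$ by $t_j$ when estimating the sum.

Let $K$ be $K_j$ or $L_j$. Then $|K\cup B_j|\le5|K|$, so $\langle\varphi\rangle_K\le5M\varphi$ at every point of $B_j$. The averages therefore contribute at most
$$5\sum_j\int_{B_j}M\varphi\le40\,C_p\,\varepsilon .$$
There are at most $8/\delta$ indices with $|L_j|\ge\delta$, and they contribute $o(1)$.

It remains to show that $\sum t_j\to0$ over the indices with $|K_j|\ge\delta$. Choose $k\to\infty$ so slowly that $k\max t_j\to0$. We may discard the indices $j>j_2-k$. Over the remaining ones, form the measure $\mu=\sum\leb|_{B_j}\le8\leb$, and let $\mu_\infty$ be a weak limit of these measures.

A point of the support of $\mu_\infty$ is a limit of points $x_j$ whose intervals $K_j$ converge to a homterval. By \eqref{limit}, it is an endpoint of a maximal homterval. So $\mu_\infty$ is absolutely continuous and has countable support. Hence $\mu_\infty=0$.
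\end{proof}

\begin{Lemma}\label{swing}
There is $j_0$ with $-N\le j_0<0$ and $l_{j_0}\ge1-o(1)$.
\end{Lemma}

\begin{proof}
Let $K_j=f^{j+N}(R_{-N})\supset R_j$. By the maximality of $T_{-N}$, some $K_{j_0}$ with $-N\le j_0<0$ has an endpoint in $\cc$. Summing the inequalities of Lemma~\ref{chain} gives
$$\frac{w_{j_0}}{|K_{j_0}|}+l_{j_0}\ \ge\ \frac{w_{-N}}{t_{-N}}-o(1)=1-o(1).$$
Since $|K_{j_0}|\ge d(x_{j_0})$, the first term is $o(1)$ by Lemma~\ref{neutral}.
\end{proof}

\subsection{Proof of Theorem \ref{thA}}

Call an end \emph{active} if its branch meets $\co$. For an active end $\sigma$, let $d_\sigma$ be the distance from $\sigma$ to the nearest point of $\co$ in its branch. Put $\kappa=1/(40\,m\,C_0)$. Let $I_\sigma$ be the set of points of this branch at distance less than $(1+\kappa)d_\sigma$ from $\sigma$.

\begin{Proposition}\label{arrow}
If $n$ is large, then for every active end $\sigma$ there are an active end $\sigma'$ and $k\ge1$ such that $f^k$ is defined on $I_{\sigma'}$ and $f^k(I_{\sigma'})\subset I_\sigma$.
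\end{Proposition}

\begin{proof}
Index the orbit so that $x_0$ is the point that realizes $d_\sigma$. Let $K_0$ be the open interval of length $10w_0$ with endpoint $x_0$, on the side of $R_0$. By Lemma~\ref{neutral}, $K_0\subset I_\sigma$.

For $j<0$, let $K_j$ be the set of points in the branch of $x_j$ that $f$ maps into $K_{j+1}$. It is an open interval with endpoint $x_j$, on the side of $R_j$. The map $f^{|j|}$ is defined on it and sends it into $K_0$. If $f(K_j)\ne K_{j+1}$, we call $j$ a \emph{cut}. In that case $K_j$ extends from $x_j$ to an active end $\sigma_j$. It suffices to find a cut with $|K_j|>(1+\kappa)d_{\sigma_j}$, because then $I_{\sigma_j}\subset K_j$.

Put $u_j=w_j/|K_j|$. By \eqref{half}, $u_0+l_0\le0.6$. Let $j_1$ be the largest $j<0$ with $u_j+l_j\ge0.9$. By Lemma~\ref{swing} it exists, and $j_1\ge-N$.

We check that $|K_j|\ge t_j/2$ for $j_1\le j<0$. At a cut, $|K_j|\ge d(x_j)\ge t_j$. Otherwise $|f(K_j)|=|K_{j+1}|\ge w_{j+1}$, because $u_{j+1}<1$. Since $t_j=o(d(x_j))$, we have $|Df|\le(1+o(1))|Df(x_j)|$ on $B_j$. So $|K_j|<t_j/2$ would give $|f(K_j)|\le(\frac12+o(1))w_{j+1}$, which is false.

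Thus Lemma~\ref{chain} applies with $j_2=0$. The term $w_{j+1}/|f(K_j)|$ equals $u_{j+1}$ if $j$ is not a cut. At a cut it is at most $C_0u_j$, by Lemma~\ref{basic}(1). Summing over $j_1\le j<0$, we obtain
\begin{equation}\label{many}
C_0\sum_{j\text{ a cut}}u_j\ \ge\ (u_{j_1}+l_{j_1})-(u_0+l_0)-o(1)\ \ge\ 0.3-o(1).
\end{equation}

Now fix an active end $\sigma'$, and consider the cuts in this sum with $\sigma_j=\sigma'$ and $|K_j|\le(1+\kappa)d_{\sigma'}$. They satisfy $|K_j|\ge d_{\sigma'}$. So the corresponding points $x_j$ lie in an interval of length $\kappa d_{\sigma'}$, and $t_j=o(d_{\sigma'})$. Since the intervals $B_j$ have multiplicity at most $8$,
$$\sum2t_j\le8(\kappa+o(1))\,d_{\sigma'},\qquad\text{and so}\qquad\sum u_j\le4\kappa+o(1).$$
There are at most $2m$ active ends. Hence the cuts with $|K_j|\le(1+\kappa)d_{\sigma_j}$ contribute at most $8mC_0\kappa+o(1)=0.2+o(1)$ to the left side of \eqref{many}. So some cut has $|K_j|>(1+\kappa)d_{\sigma_j}$.
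\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
For large $n$, Proposition~\ref{arrow} gives a map $\sigma\mapsto\sigma'$ from the finite, non-empty set of active ends to itself. Let $\sigma$ be a periodic point of this map. Then some $f^k$, with $k\ge1$, is defined on $I_\sigma$ and maps it into itself. So $I_\sigma$ is a homterval. It has an endpoint in $\cc$ and it contains a point of $\co$. This contradicts \eqref{avoid}.
\end{proof}

\section{Metric Attractors}\label{secmetric}

\subsection{Returns away from the critical orbits}

Let $Y$ be the closure of the union of the orbits of all ends, so that $\cc\subset Y$. Let $J$ be an open interval disjoint from $Y$. Every point of $f^{-k}(J)$ lies in an interval that $f^k$ maps diffeomorphically onto $J$. We call such an interval a \emph{pullback} of $J$.

The interval $J$ is \emph{nice} if no iterate of an endpoint lies in $J$. In that case the first return map to $J$ consists of diffeomorphisms $f^r:J'\to J$ with $J'\subset J$. For each of them, the intervals $J',\dots,f^{r-1}(J')$ are pairwise disjoint.

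\begin{Lemma}\label{shrink}
Let $y\notin Y$ be non-periodic, and let $\delta>0$. If $J$ is a small enough interval around $y$, then all its pullbacks are shorter than $\delta$, and $\overline J$ contains no point of period less than $n_0$.
\end{Lemma}

\begin{proof}
A limit of points of a fixed period is periodic or lies on the orbit of an end. This gives the second assertion.

If the first fails, there are intervals of length at least $\delta$ that are mapped, by iterates $f^{n_k}$ with $n_k\to\infty$, onto intervals shrinking to $y$. In the limit we find a maximal homterval $W$, and a point of $W$ whose images under $f^{n_k}$ tend to $y$ along a subsequence.

By Lemma~\ref{homt}(2) this point is aperiodic. So the iterates of $W$ are pairwise disjoint, and $f^{n_k}(W)\to y$. Fix an open interval $J_0\ni y$ disjoint from $Y$, and let $T^k\supset W$ be its pullback by $f^{n_k}$. By Lemma~\ref{koebe}, $\int_WH(z,T^k)\,dz$ is bounded independently of $k$. Hence all the $T^k$ contain a fixed neighborhood of $\overline W$. This neighborhood is a homterval, which contradicts the maximality of $W$.
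\end{proof}

\begin{Lemma}\label{nice}
Let $x$ be aperiodic, with $\omega_f(x)\not\subset Y$. Then there is a non-periodic point $y\in\omega_f(x)\setminus Y$ which lies in the closure of arbitrarily small nice intervals visited infinitely often by the orbit of $x$.
\end{Lemma}

\begin{proof}
The set $\Omega=\omega_f(x)\setminus Y$ is locally compact. By Lemma~\ref{homt}(3) it meets no homterval.

Suppose that $\Omega$ has no isolated point, so that it is uncountable. There are only countably many precritical points, endpoints of maximal homtervals, and periodic points outside homtervals. Choose $y\in\Omega$ different from all of these. The largest interval around $y$ on which $f^k$ is defined is nice, and it shrinks to $y$ as $k\to\infty$.

Suppose now that $y$ is an isolated point of $\Omega$. It is not periodic. Otherwise the orbit of $x$ would approach the orbit of $y$ and leave a fixed small neighborhood of it infinitely often, and would thus accumulate at other points close to $y$. The orbit of $x$ accumulates at $y$ from at least one side. No interval adjacent to $y$ on that side is a homterval. Let $b_k$ be the point of $\bigcup_{i\le k}f^{-i}(\cc)$ nearest to $y$ on that side. Then $b_k\to y$. The orbit of $y$ stays in $\omega_f(x)$, so the interval between $y$ and $b_k$ is nice for large $k$.
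\end{proof}

\begin{Proposition}\label{dich}
For almost every aperiodic $x$, either $\omega_f(x)\subset Y$ or $\omega_f(x)$ has non-empty interior.
\end{Proposition}

\begin{proof}
For an open interval $W$ with rational endpoints, let $X_W$ be the set of points whose orbits avoid $W$. Discarding a null set, we may assume that each iterate of $x$ is a density point of every $X_W$ that contains it.

Suppose $\omega_f(x)\not\subset Y$, and let $y$ be given by Lemma~\ref{nice}. Let $\rho$ be as in Theorem~\ref{thA}. We make three choices:
\begin{itemize}
\item $\varepsilon$ in Lemma~\ref{basic}(3), so that $\|M\varphi\|_1\le\frac1{16}\log(1+\rho)$;
\item $J\ni y$ disjoint from $Y$, as in Lemma~\ref{shrink} for the corresponding $\delta$;
\item a nice interval $I\subset J$ as in Lemma~\ref{nice}, so that $\int_IH(z,J)\,dz\le\frac18\log(1+\rho)$.
\end{itemize}

Let $f^r:I'\to I$ be a branch of the first return map. By Lemma~\ref{koebe}, applied to the corresponding pullback of $J$, the oscillation of $\log|Df^r|$ on $I'$ is at most $\frac12\log(1+\rho)$. The same bound holds for each map $f^{r-i}:f^i(I')\to I$. The branch has a fixed point in $\overline{I'}$, of minimal period at least $n_0$. By Theorem~\ref{thA},
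$$|Df^r|\ge\lambda:=\sqrt{1+\rho}\quad\text{on }I'.$$

Replacing $x$ by an iterate, assume $x\in I$. Let $n_k$ be the time of its $k$-th return to $I$, and let $I^k\ni x$ be the corresponding pullback of $I$. Then $|I^k|\le\lambda^{-k}$. For $0\le i<k$, the intervals $f^j(I^k)$ between the $i$-th and the $(i+1)$-th return are disjoint. By the distortion bound, their total length is at most $C\lambda^{-(k-i)}$. H\"older's inequality gives
$$\sum_{j<n_k}\int_{f^j(I^k)}M\varphi\ \le\ \|M\varphi\|_p\sum_{i\ge1}(C\lambda^{-i})^{1-1/p}<\infty .$$
By Lemma~\ref{koebe}, the maps $f^{n_k}:I^k\to I$ have uniformly bounded distortion.

Let $W\subset I$ have rational endpoints. Its preimage occupies a definite proportion of each $I^k$. So $x$ is not a density point of $X_W$, and hence $x\notin X_W$. Thus the orbit of $x$ is dense in $I$.
\end{proof}

\subsection{Proof of Theorem \ref{thB}}

We ignore the countably many points that are precritical or that land on a hyperbolic repelling periodic orbit.

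Suppose that $x$ has an eventually periodic itinerary. By Lemma~\ref{homt}(2), $\omega_f(x)$ is the orbit of an end, or a periodic orbit with multiplier of modulus at most $1$. In the second case its period is less than $n_0$, by Theorem~\ref{thA}.

Suppose that $x$ is aperiodic and lies in the original interval. Let $V=V(x)$ be the set of ends at which its orbit accumulates. Let $Y_V\subset\omega_f(x)$ be the closure of the union of their orbits. For some integer $k$, the orbit of $x$ avoids the one-sided $1/k$-neighborhoods of all the other ends. These include $0_+$ and $1_-$.

Modify $f$ inside these neighborhoods, keeping it of contracting type, so that its value at each end outside $V$ is $0$ or $1$. This changes neither the orbit of $x$ nor the orbits of the ends in $V$. For the new map, $Y=Y_V\cup\cc$. There are countably many pairs $(V,k)$, and $\omega_f(x)\cap\cc\subset Y_V$. By Proposition~\ref{dich}, for almost every such $x$, either $\omega_f(x)=Y_V$ or $\omega_f(x)$ has non-empty interior.

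There are finitely many sets $Y_V$. If $\omega_f(x)$ contains an open interval, this interval is not a homterval, so $\omega_f(x)$ contains a neighborhood of a point of $\cc$. Two limit sets that contain a neighborhood of the same point coincide, because each of the two orbits enters the other limit set and stays there. So this case also gives finitely many sets. The first assertion is proved.

Finally, suppose that the original map has infinitely many solutions of $f^k(x)=x$, accumulating at $q$. By Rolle's theorem, points with $Df^k=1$ also accumulate at $q$. But $Df^k$ tends to $0$ at every point where $f^k$ is not defined. So $f^k$ is defined at $q$, and $q$ is a non-hyperbolic periodic point. If $f$ is analytic, then $f^k$ is the identity on the largest interval around $q$ on which it is defined. This is impossible, since $Df^k\to0$ at one of the endpoints of that interval. \qed

\section{Contracting Lorenz Flows}

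\subsection{Regularity of the stable foliation}

Let $F=(F_1,F_2)$ satisfy (L1)--(L3), and let $d(z)$ be the distance from $z$ to $\Gamma$. Fix $0<\eta<1$ such that $\eta\le\beta-\alpha$ on every side of $\Gamma$. Fix $p>1$ with $p(1-\eta)<1$.

\begin{Lemma}\label{field}
There is a $C^1$ function $a:\Sigma\to[-\theta,\theta]$, vanishing on $\Gamma$, with $\partial_x^2a\in L^p(\Sigma)$, such that the line field spanned by $(a,1)$ is invariant under $F$. The derivative $DF^k$ contracts this line field by a factor at most $C\theta^{k/2}$.
\end{Lemma}

\begin{proof}
Let $P=(p_{ij})=DF^k(z)$ with $k\ge1$. The vector $P^{-1}(\xi,1)$ is proportional to $(\cg_P(\xi),1)$, where
$$\cg_P(\xi)=\frac{\xi p_{22}-p_{12}}{p_{11}-\xi p_{21}},\qquad
\cg_P'(\xi)=\frac{\det P}{(p_{11}-\xi p_{21})^2}.$$
By (L2), $\cg_P$ maps $[-1,1]$ into $[-\theta,\theta]$. Hence $|p_{21}|,|p_{12}|\le|p_{11}|$ and $|p_{22}|\le3|p_{11}|$. For $|\xi|\le\theta$ this gives $\|P\|\le C|p_{11}-\xi p_{21}|$, and therefore
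\begin{equation}\label{matrix}
|\cg_P'(\xi)|\,\|P\|^2\le C|\det P|,\qquad
|\cg_P'(\xi)|\,\|P\|\le C|\det P|^{1/2}\le C\theta^{k/2}.
\end{equation}
Moreover $P(\cg_P(\xi),1)=\det P\,(p_{11}-\xi p_{21})^{-1}(\xi,1)$, and this vector has norm at most $C\theta^{k/2}$.

Write $\cg(z,\xi)=\cg_{DF(z)}(\xi)$. Near a side of $\Gamma$, put $s=|x-c|$. Then (L3) gives
$$\cg(z,\xi)=\pm\frac{\xi'\,s^{1+\beta-\alpha}}{\alpha-\beta\,\xi'\,y\,s^{\beta-\alpha}},$$
where $\xi'$ is a $C^2$ function of $(s^\alpha,ys^\beta,\xi)$. So, on all of $\Sigma\setminus\Gamma$ and for $i+j\le2$,
\begin{equation}\label{sing}
|D_z^i\partial_\xi^j\cg|\le C\,d^{\,1+\eta-i},\qquad
\|DF\|\le C,\qquad \|D^2F\|\le C\,d^{-1}.
\end{equation}

Define $a_0=0$ and $a_n(z)=\cg(z,a_{n-1}(F(z)))$, with $a_n=0$ on $\Gamma$. By \eqref{sing} and induction, each $a_n$ is $C^1$ on $\Sigma$. The maps $\cg(z,\cdot)$ uniformly contract the Poincar\'e metric of $(-1,1)$. So $a_n$ converges uniformly to a function $a$, and the line field spanned by $(a,1)$ is invariant.

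Differentiate the recursion and iterate it. With $P_k=DF^k(z)$ and $\xi_k=a_{n-k}(F^k(z))$,
$$Da_n(z)=\sum_{k<n}\cg'_{P_k}(\xi_k)\;D_z\cg(F^k(z),\xi_{k+1})\;P_k .$$
By \eqref{matrix} the $k$-th term is $O(\theta^{k/2})$. For fixed $k$, it converges uniformly as $n\to\infty$. Hence the $Da_n$ are uniformly bounded and $a$ is $C^1$.

Differentiate the recursion twice. By \eqref{sing} and the bound on $Da_{n-1}$,
$$D^2a_n=\partial_\xi\cg\cdot(D^2a_{n-1}\circ F)(DF,DF)+O(d^{\,\eta-1}).$$
Iterating this and using \eqref{matrix}, we get, outside $\bigcup_{k<n}F^{-k}(\Gamma)$,
$$\|D^2a_n(z)\|\le C\sum_{k<n}|\det DF^k(z)|\;d(F^k(z))^{\eta-1}.$$
Since $F$ is a first return map, it is injective. A change of variables gives
$$\int_\Sigma|\det DF^k|^p\,(d\circ F^k)^{(\eta-1)p}\ \le\ \theta^{k(p-1)}\int_\Sigma d^{\,(\eta-1)p}<\infty .$$
So $D^2a_n$ is bounded in $L^p(\Sigma)$, uniformly in $n$.

As $p_{11}\ne0$, each horizontal line meets $\bigcup_{k<n}F^{-k}(\Gamma)$ in a finite set. The function $\partial_xa_n$ is continuous, so its pointwise $x$-derivative is also its weak $x$-derivative. Letting $n\to\infty$, we conclude that $\partial_x^2a\in L^p$.
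\end{proof}

Let $\psi(\xi,t)$ solve $\partial_t\psi=a(\psi,t)$ with $\psi(\xi,0)=\xi$, for $|\xi|\le\ell+1$ and $|t|\le1$. The curves $t\mapsto(\psi(\xi,t),t)$ are the \emph{leaves}. They cover $\{|x|\le\ell\}$ and include the segments of $\Gamma$. Let $\pi$ be the projection along the leaves to the parameter $\xi$; it is a $C^1$ submersion. The map $F$ sends leaves into leaves. So $\pi\circ F=f\circ\pi$ for a map
$$f:[-\ell-1,\ell+1]\setminus\cc\to[-\ell-1,\ell+1].$$

\begin{Proposition}\label{quot}
The map $f$ is of contracting type.
\end{Proposition}

\begin{proof}
We have $F_1(x,0)=\psi(f(x),F_2(x,0))$. Differentiating,
$$\log|Df(x)|=\log|b(x)|-U\big(f(x),F_2(x,0)\big),$$
where
$$b(x)=\partial_xF_1(x,0)-a(F(x,0))\,\partial_xF_2(x,0),\qquad
U(\xi,t)=\int_0^t\partial_xa(\psi(\xi,s),s)\,ds.$$
Away from $\cc$, the function $b$ is Lipschitz and does not vanish. By (L3), on each side of $c\in\cc$ it equals $|x-c|^{\alpha-1}$ times a non-vanishing Lipschitz function. As $U$ is bounded, so is $Df$.

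The function $U$ is Lipschitz in $t$, and
$$|U(\xi,t)-U(\xi',t)|\le\int_{[\xi,\xi']}v,\qquad\text{where}\quad
v(\xi)=C\int_{-1}^1|\partial_x^2a(\psi(\xi,s),s)|\,ds .$$
By Lemma~\ref{field}, $v\in L^p$. So on each branch the function $x\mapsto U(f(x),F_2(x,0))$ is absolutely continuous, with derivative bounded by $C+(v\circ f)|Df|$. This bound is in $L^p$, because $f$ is monotone on the branch and $Df$ is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{thC}}

The leaves are contracted. So $\pi$ gives a bijection between the periodic orbits of $F$ and those of $f$, and it preserves periods. One multiplier of an orbit of $F$ has modulus less than one, and the other is the multiplier of its projection. Item (1) thus follows from Theorem~\ref{thA} and Proposition~\ref{quot}.

Assume that all periodic orbits are hyperbolic. By Theorem~\ref{thB} there are finitely many sinks. Let $V(x)$ be the set of sides of points of $\cc$ at which the $f$-orbit of $x$ accumulates. By the same theorem, outside a null set of $z$ the pair $\big(V(\pi z),\omega_f(\pi z)\big)$ takes only finitely many values. We show that this pair determines $\omega_F(z)$.

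Let $z$ and $z'$ have the same pair, and let $q=\lim F^{n_i}(z)$. Passing to a subsequence, assume that $q_k=\lim F^{n_i-k}(z)$ exists for every $k\ge0$.

Suppose that $q_k\in\Gamma$ for some $k\ge1$, and take the least such $k$. Then $q_{k-1}$ is the point $\Phi(0)$ of some side in $V(\pi z)=V(\pi z')$. So $q_{k-1}\in\omega_F(z')$, and hence $q\in\omega_F(z')$.

Otherwise, for each $k$ choose $q_k'\in\omega_F(z')$ on the leaf of $q_k$. The map $F^k$ is continuous near this leaf, so $F^k(q'_k)\in\omega_F(z')$. These points converge to $q$, because the leaves are contracted. Again $q\in\omega_F(z')$. By symmetry, $\omega_F(z)=\omega_F(z')$.

Finally, $\omega_X(z)$ is the union of two families of closed orbit segments. The first consists of the segments from points of $\omega_F(z)$ to their next return or to a singularity. The second consists of the segments of separatrices from the singularities to the points $\Phi(0)$ of the sides in $V(\pi z)$. So $\omega_X(z)$ also takes only finitely many values. \qed

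\section{Appendix}

\begin{Proposition}[Order one is not enough]
There is a Lorenz map $f:[0,1]\setminus\{c\}\to[0,1]$ whose two branches are $C^\infty$ up to their endpoints, with $Df\ge1/2$, that has a hyperbolic attracting orbit of period $2^k$ for every $k\ge0$.
\end{Proposition}

\begin{proof}
Let $c=1/2$ and $f_0=\mathrm{id}$. We construct maps $f_k$ with the following property: both one-sided orbits of $c$ first return to $c$ at time $2^k$, and $f_k^{2^k}$ is the identity near $c$.

Given $f_k$, let $U_\pm$ be the local diffeomorphism $f_k^{2^k-1}$ near $f_k(c_\pm)$. Take $r>0$ very small. In particular, $[c-r,c+r]$ should miss the sinks already constructed, and also neighborhoods of the intermediate images of its two halves.

Choose smooth functions $v_-$ on $[c-r,c]$ and $v_+$ on $[c,c+r]$, with $v_\pm=0$ near $c\pm r$ and $v_\pm=\mp1$ near $c$. We also require $v_-(c-r/2)=0$ and $Dv_-(c-r/2)<0$. Define $f_{k+1}=U_\pm^{-1}\circ(\mathrm{id}+s\,v_\pm)$ on the two halves, and $f_{k+1}=f_k$ elsewhere.

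If $s>0$ is small, then $\|f_{k+1}-f_k\|_{C^{k+1}}\le2^{-k-2}$ on each branch, and $f_{k+1}^{2^k}=\mathrm{id}+s\,v_\pm$ on the two halves. So $c-r/2$ is a sink of period $2^k$. Under $f_{k+1}^{2^k}$, a point just to the left of $c$ moves by $+s$ and then by $-s$, and symmetrically on the right. Hence $f_{k+1}$ has the required property. The limit of the $f_k$ is the desired map.
\end{proof}

\end{document}
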